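\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{N-1}}
\newcommand{\Leb}{\mathcal{L}^N}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the BBM formula for jump detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poliakovsky proved the following variant of the Bourgain--Brezis--Mironescu formula: for $q>1$ and a bounded $BV$ map $u$ on a Lipschitz domain,
\[
\lim_{\e\to0^+}\int_\Omega\int_{B_\e(x)\cap\Omega}\frac{|u(y)-u(x)|^q}{\e^N|y-x|}\,dy\,dx
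=C_N\int_{J_u}|u^+-u^-|^q\,d\Hs .
\]
We give a short proof. For each $\e$, the double integral equals the integral of a bounded matrix field against the derivative of $u$. The pointwise limit of this field is read off from the definitions of approximate continuity points and jump points, and dominated convergence gives the formula. Neither mollification nor slicing is used.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be open and $q\geq1$. For $u:\Omega\to\R^d$ and $\e>0$ put
\begin{equation}\label{eq:E}
E_\e(u):=\int_\Omega\int_{B_\e(x)\cap\Omega}\frac1{\e^N}\,\frac{|u(y)-u(x)|^q}{|y-x|}\,dy\,dx .
\end{equation}
For $q=1$ and a scalar $BV$ function on a bounded Lipschitz domain, the ``BBM formula'' of Bourgain, Brezis and Mironescu \cite{BBM} and D\'avila \cite{Dav} says that $E_\e(u)$ tends to a multiple of the total variation $\|Du\|(\Omega)$. Poliakovsky \cite{Pol} discovered that for $q>1$ only the jumps of $u$ survive in the limit. The purpose of this note is to give a simpler proof of his theorem, which we state in his notation.

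\begin{definition}
Set
\[
\bar A_{u,q}(\Omega):=\sup_{0<\e<1}E_\e(u),\qquad
\hat A_{u,q}(\Omega):=\limsup_{\e\to0^+}E_\e(u).
\]
The space $BV^q(\Omega,\R^d)$ consists of the maps $u\in L^q(\Omega,\R^d)$ with $\bar A_{u,q}(\Omega)<\infty$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{Pol}}]\label{thm:main}
Suppose that $q>1$ and that the open set $\Omega\subset\R^N$, bounded or not, has bounded Lipschitz boundary. Then every $u\in BV(\Omega,\R^d)\cap L^\infty(\Omega,\R^d)$ belongs to $BV^q(\Omega,\R^d)$, and
\begin{equation}\label{eq:main}
\hat A_{u,q}(\Omega)=\lim_{\e\to0^+}E_\e(u)=C_N\int_{J_u}|u^+-u^-|^q\,d\Hs,
\end{equation}
where $C_N:=\frac1N\int_{S^{N-1}}|z_1|\,d\Hs(z)$.
\end{theorem}

Hashash and Poliakovsky \cite{HP} extended \eqref{eq:main} to other kernels and to some unbounded maps. For scalar functions on $\R^N$ and $q=2$, Beretti and Gennaioli \cite{BG} expressed the jump integral through the Fourier transform. Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} deduced formulas with difference quotients from their result.

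The proof in \cite{Pol} treats one direction $z$ at a time. It writes $u(x+\e z)-u(x)$ as an average of translates of $Du$, and so obtains an integral with respect to $Du$. We keep this starting point. For fixed $z$, however, the integrand at $x$ depends on the values of $u$ on a line through $x$, which is a Lebesgue null set when $N\geq2$. To control these values, \cite{Pol} mollifies $u$, takes two successive limits, keeps track of translates of $J_u$, and applies the theorem on one-dimensional sections of $BV$ functions \cite[Theorem 3.108]{AFP}. A reduction to $N=1$ by slicing would rest on that theorem too.

We integrate over $z$ \emph{before} passing to the limit. This gives the exact identity
\[
E_\e(u)=\int_{\R^N}T_\e:dDv,
\]
where $v$ is an extension of $u$ and the matrix field $T_\e$ is bounded uniformly in $\e$. The value $T_\e(x)$ involves $u$ only through Lebesgue integrals over balls centered at $x$. Its limit therefore follows from the definition of an approximate continuity point or a jump point. Besides the extension, we need only the Federer--Vol'pert structure theorem, and both are also used in \cite{Pol}.

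Two ingredients of this argument have precedents. The field $T_\e$ is the stress tensor that Irving and Kirkwood \cite{IK} and Noll \cite{Noll} attach to a pair force; see also Lehoucq and Silling \cite{LS}. The passage to the limit, by blow-up at almost every point for the derivative measure followed by dominated convergence, is close to Inversi's treatment \cite{Inv} of the energy flux in the Euler equations. To our knowledge they have not been combined to prove Theorem~\ref{thm:main}.

Section~\ref{sec:2} contains the proof. It also shows that the formula for a fixed direction, on which the original proof is built, follows by the same method. The two textbook theorems that we use are stated in Appendix~\ref{app}.

\section{The jump formula}\label{sec:2}

\subsection{Notation and an additional result}

We write $B:=B_1(0)$. Matrices carry the Euclidean norm and the scalar product ``$:$'', so that $(a\otimes z):(b\otimes w)=(a\cdot b)(z\cdot w)$. Every map is identified with a fixed Borel representative, which is taken bounded where the map is essentially bounded.

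The following local and directional formula is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}[{\cite[Proposition 2.4]{Pol}}]\label{prop:dir}
Let $W\in C^1(\R^d\times\R^d)$ satisfy $W(a,b)=W(b,a)\geq0$ and $W(a,a)=0$. Let $\Omega\subset\R^N$ be open, let $u\in BV_{loc}(\Omega,\R^d)\cap L^\infty_{loc}(\Omega,\R^d)$, and let $K\subset\Omega$ be compact with $\|Du\|(\partial K)=0$. Then for each $k\in\R^N$,
\begin{equation}\label{eq:dir}
\lim_{\e\to0^+}\frac1\e\int_KW\big(u(x+\e k),u(x)\big)\,dx
=\int_{J_u\cap K}W(u^+,u^-)\,|k\cdot\nu|\,d\Hs .
\end{equation}
\end{proposition}

\subsection{Proofs of the results}

The only lemma we need is the fundamental theorem of calculus in its standard form for $BV$ maps.

\begin{lemma}\label{lem:ftc}
If $v\in BV(\R^N,\R^d)$, $h\in\R^N$, and $f:\R^N\to\R^d$ is bounded and Borel, then
\begin{equation}\label{eq:ftc}
\int_{\R^N}f(x)\cdot\big(v(x+h)-v(x)\big)\,dx
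=\int_0^1\int_{\R^N}\big(f(x-th)\otimes h\big):dDv(x)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Each side is the integral of $f$ against a finite $\R^d$-valued Borel measure, so it suffices to consider $f\in C_c^\infty$. For such $f$, by the definition of $Dv$, the right-hand side equals
\[
\int_0^1\int_{\R^N}v(x)\cdot\frac{d}{dt}f(x-th)\,dx\,dt
=\int_{\R^N}v(x)\cdot\big(f(x-h)-f(x)\big)\,dx .
\]
This is the left-hand side after a translation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ext}, $u$ has an extension $v\in BV(\R^N,\R^d)$ with $\|Dv\|(\partial\Omega)=0$. Let $\Phi(a):=|a|^{q-2}a$, with $\Phi(0):=0$. This map is odd, satisfies $\Phi(a)\cdot a=|a|^q$, and is continuous because $q>1$. Define
\[
g(x,y):=\begin{cases}\Phi\big(u(y)-u(x)\big)&\text{if }x,y\in\Omega,\\ 0&\text{otherwise.}\end{cases}
\]
Then $g$ is Borel and $|g|\leq M:=(2\sup_\Omega|u|)^{q-1}$.

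\medskip\noindent
\emph{Step 1: an identity for $E_\e(u)$.} Substituting $y=x+\e z$ in \eqref{eq:E} gives
\[
E_\e(u)=\int_B\frac1{\e|z|}\int_{\R^N}g(x,x+\e z)\cdot\big(v(x+\e z)-v(x)\big)\,dx\,dz .
\]
Apply Lemma~\ref{lem:ftc} to the inner integral, with $h=\e z$ and $f(x)=g(x,x+\e z)$. Since $g$ is bounded and $Dv$ is a finite measure, Fubini's theorem yields
\begin{equation}\label{eq:id}
E_\e(u)=\int_{\R^N}T_\e(x):dDv(x),
\end{equation}
where
\begin{equation}\label{eq:T}
T_\e(x):=\int_0^1\int_Bg\big(x-\e tz,\;x+\e(1-t)z\big)\otimes\frac z{|z|}\,dz\,dt .
\end{equation}
As $|T_\e|\leq M\Leb(B)$, we get $\bar A_{u,q}(\Omega)\leq M\Leb(B)\|Dv\|(\R^N)<\infty$. Also $u\in L^1\cap L^\infty\subset L^q$, so $u\in BV^q(\Omega,\R^d)$.

\medskip\noindent
\emph{Step 2: the pointwise limit of $T_\e$.} If $x\notin\overline\Omega$, then $T_\e(x)=0$ for small $\e$. Now let $x\in\Omega$ be an approximate continuity point or a jump point of $u$. By Definition~\ref{def:pts}, this means that
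\begin{equation}\label{eq:blow}
u(x+r\,\cdot)\to U\ \text{ in }L^1(B)\text{ as }r\to0^+,\qquad
U(z):=\begin{cases}u^+(x)&\text{if }z\cdot\nu>0,\\ u^-(x)&\text{if }z\cdot\nu<0,\end{cases}
\end{equation}
where $|\nu|=1$, and $u^+(x)=u^-(x)$ if $x\notin J_u$. Fix $t\in(0,1)$. Using \eqref{eq:blow} with $r=\e(1-t)$ and with $r=\e t$, we find that, in $L^1(B)$,
\[
u\big(x+\e(1-t)z\big)-u(x-\e tz)\ \longrightarrow\ U(z)-U(-z)=\sgn(z\cdot\nu)\,\big(u^+(x)-u^-(x)\big).
\]
For small $\e$ both points lie in $\Omega$. Since $\Phi$ is continuous and odd, the factor $g$ in \eqref{eq:T} converges in measure on $B$ to $\sgn(z\cdot\nu)\,\Phi(u^+(x)-u^-(x))$. Bounded convergence, first in $z$ and then in $t$, gives
\begin{equation}\label{eq:lim}
\begin{aligned}
\lim_{\e\to0^+}T_\e(x)&=\Phi\big(u^+(x)-u^-(x)\big)\otimes\int_B\sgn(z\cdot\nu)\frac z{|z|}\,dz\\
&=C_N\,\Phi\big(u^+(x)-u^-(x)\big)\otimes\nu .
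\end{aligned}
\end{equation}
Indeed, the components of the last integral orthogonal to $\nu$ vanish by symmetry, and its component along $\nu$ is $\int_B\frac{|z_1|}{|z|}\,dz=C_N$. In particular, the limit is zero if $x\notin J_u$.

\medskip\noindent
\emph{Step 3: conclusion.} We have $\|Dv\|(\partial\Omega)=0$, and $Dv=Du$ in $\Omega$. By Theorem~\ref{thm:FV}(i), Step~2 therefore covers $\|Dv\|$-almost every point of $\R^N$. Dominated convergence in \eqref{eq:id} and Theorem~\ref{thm:FV}(ii) give
\[
\lim_{\e\to0^+}E_\e(u)=C_N\int_{J_u}\big(\Phi(u^+-u^-)\otimes\nu\big):dDu
=C_N\int_{J_u}|u^+-u^-|^q\,d\Hs.\qedhere
\]
\end{proof}

\begin{remark}
The proof shows where the cases $q=1$ and $q>1$ part. The identity \eqref{eq:id} holds for $q=1$ as well. But then $\Phi(a)=a/|a|$ is discontinuous at $0$, and $T_\e$ need not tend to zero at approximate continuity points.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:dir}]
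Multiplying $u$ by a smooth cutoff equal to $1$ near $K$, we may assume that $u\in BV(\R^N,\R^d)\cap L^\infty(\R^N,\R^d)$. Write \eqref{eq:dir} as $\lim_{\e\to0^+}F_\e(k)=F(k)$. Lemma~\ref{lem:ftc} implies $\|u(\cdot+h)-u\|_{L^1}\leq|h|\,\|Du\|(\R^N)$, and $W$ is Lipschitz on bounded sets. Hence the functions $F_\e$ are Lipschitz on $\R^N$, uniformly in $\e$. The function $F$ is Lipschitz too, because $W(u^+,u^-)\leq C|u^+-u^-|$. It is thus enough to prove that $\int_VF_\e\to\int_VF$ for every ball $V\subset\R^N$, and then to shrink $V$ to the point $k$.

Put $\Psi(a,b):=\int_0^1\nabla_aW\big(b+s(a-b),b\big)\,ds$. This map is continuous and $\Psi(a,b)\cdot(a-b)=W(a,b)$. Moreover $\Psi(a,a)=0$, since $W$ is minimal on the diagonal. With $g(x,y):=\chi_K(x)\Psi(u(y),u(x))$, the computation of Step~1 gives
\[
\int_VF_\e(z)\,dz=\int_{\R^N}S_\e:dDu,\qquad
S_\e(x):=\int_0^1\int_Vg\big(x-\e tz,\,x+\e(1-t)z\big)\otimes z\,dz\,dt,
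\]
and $S_\e$ is uniformly bounded. If $x\notin K$, then $S_\e(x)=0$ for small $\e$. If $x$ is an approximate continuity point or a jump point in the interior of $K$, then \eqref{eq:blow} holds in $L^1_{loc}(\R^N)$ by scaling. As in Step~2,
\[
S_\e(x)\to\int_V\Psi\big(U(z),U(-z)\big)\otimes z\,dz .
\]
This limit vanishes if $x\notin J_u$. If $x\in J_u$, then $(z\cdot\nu)(u^+-u^-)=|z\cdot\nu|\,(U(z)-U(-z))$, so the scalar product of the limit with $(u^+-u^-)\otimes\nu$ is $W(u^+,u^-)\int_V|z\cdot\nu|\,dz$. Since $\|Du\|(\partial K)=0$, dominated convergence and Theorem~\ref{thm:FV} give $\int_VF_\e\to\int_VF$.
\end{proof}

\appendix
\section{Appendix: Background on $BV$ functions}\label{app}

A map $u\in L^1(\Omega,\R^d)$ belongs to $BV(\Omega,\R^d)$ if its distributional gradient $Du$ is a finite $\R^{d\times N}$-valued Radon measure. We denote the total variation measure of $Du$ by $\|Du\|$.

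\begin{definition}[{\cite[Definitions 3.63 and 3.67]{AFP}}]\label{def:pts}
Let $u\in L^1_{loc}(\Omega,\R^d)$ and $x\in\Omega$. Suppose that there are $u^+(x),u^-(x)\in\R^d$ and a unit vector $\nu=\nu(x)$ such that, for both choices of sign,
\[
\lim_{r\to0^+}\int_{\{z\in B\,:\,\pm z\cdot\nu>0\}}\big|u(x+rz)-u^\pm(x)\big|\,dz=0 .
\]
If $u^+(x)=u^-(x)$, then $x$ is an \emph{approximate continuity point} of $u$, and $\nu$ is arbitrary. Otherwise $x$ is a \emph{jump point}. The set of jump points is $J_u$.
\end{definition}

The set $J_u$ is Borel, and $u^+,u^-,\nu$ can be chosen as Borel functions on it \cite[Proposition 3.69]{AFP}.

\begin{theorem}[Federer--Vol'pert; {\cite[Lemma 3.76 and Theorem 3.78]{AFP}}]\label{thm:FV}
Let $\Omega\subset\R^N$ be open and $u\in BV(\Omega,\R^d)$. Then:
\begin{itemize}
\item[(i)] $\|Du\|$-almost every point of $\Omega$ is an approximate continuity point or a jump point of $u$;
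\item[(ii)] $Du\llcorner J_u=(u^+-u^-)\otimes\nu\;\Hs\llcorner J_u$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Definition 3.20 and Proposition 3.21]{AFP}}]\label{thm:ext}
If the open set $\Omega\subset\R^N$ has compact Lipschitz boundary, then every $u\in BV(\Omega,\R^d)$ is the restriction of some $v\in BV(\R^N,\R^d)$ with $\|Dv\|(\partial\Omega)=0$.
\end{theorem}

\end{document}
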